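\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section}\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}\newcommand{\W}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\GG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\re}{\operatorname{Re}}
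\newcommand{\im}{\operatorname{Im}}\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Cycle integrals of weak Maass forms of arbitrary eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Guerzhoy, and Kane wrote the coefficients of Shintani lifts as traces of cycle integrals of weak Maass forms with eigenvalue $k(1-k)$. We extend their identity to every complex eigenvalue and every individual geodesic, including those of square discriminant. In general, the single cusp form is replaced by an explicit convergent expansion in holomorphic cusp forms, Maass cusp forms, and Eisenstein series. As an application, traces of the $j$-function are written as sums of central $L$-values. We also prove that a finite identity for the traces exists only for the eigenvalues $k(1-k)$ with $k$ of the right parity, even if it is only required along one square class $\delta n^2$ and up to an error $o(\sqrt n)$.
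\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper, we express the cycle integrals of any weight $0$ weak Maass form for $\Gamma:=\mathrm{SL}_2(\Z)$ through those of classical automorphic forms, and we determine when finitely many such forms suffice for the traces.

Write $\tau=x+iy$, $e(x):=e^{2\pi ix}$, and $q:=e(\tau)$. Let $Q=[a,b,c]$ lie in the set $\mathcal Q_D$ of integral binary quadratic forms of discriminant $D>0$. We orient the geodesic $S_Q:a|\tau|^2+bx+c=0$ so that $d\ell:=\sqrt D\,d\tau/Q(\tau,1)$ is arc length, and let $C_Q$ be its quotient by the stabilizer of $Q$ in $\Gamma$. For $H$ of weight $2\kappa$, $F$ of weight $0$, and $\ep\in\{0,1\}$, put
$$
\CC(H;Q):=D^{\frac{1-\kappa}2}\int_{C_Q}H(\tau)Q(\tau,1)^{\kappa-1}d\tau,\qquad
\CC_\ep(F;Q):=\int_{C_Q}\partial_n^\ep F\,d\ell,
$$
where $\partial_n$ is the derivative along the left unit normal. Thus $\CC_0=\CC$. If $D$ is a square, these integrals are regularized as in Section \ref{sec:reg}. For discriminants $d,\delta$ of sign $(-1)^\ep$, with $d$ fundamental (we allow $d=1$) and $\chi_d$ the genus character, the \emph{twisted trace} is
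$$
\Tr_{\delta,d}(F):=\sum_{Q\in\Gamma\backslash\mathcal Q_{d\delta}}\chi_d(Q)\,\CC_\ep(F;Q).
$$
The use of a derivative for negative $d,\delta$ follows \cite{DIT3}. In positive weight, $\CC_\ep$ is replaced by $\CC$. The traces of a cusp form are then, up to normalization, the coefficients of its Shintani lift \cite{Shintani,Kohnen}.

Let $R_{2\kappa}:=2i\frac{\partial}{\partial\tau}+\frac{2\kappa}y$ and $\xi_{2\kappa}:=2iy^{2\kappa}\overline{\frac{\partial}{\partial\overline\tau}}$; we usually omit the weight. Suppose that $\cM$ is a harmonic weak Maass form of weight $2-2k$, with $k$ even and $\xi\cM$ cuspidal. Bringmann, Guerzhoy, and Kane \cite[Theorem 1.1]{BGK} discovered that the traces of $R^{k-1}\cM$ and $\xi\cM$ are proportional if $d,\delta>0$ and $d\delta$ is not a square. They expected an extension to squares. Alfes-Neumann and Schwagenscheidt \cite{AS1,AS2} refined the identity to individual closed geodesics and all harmonic weak Maass forms. A companion identity for $R^{2k-1}\cM$, which includes square discriminants, is proved in \cite{BGK2}. These results reach holomorphic forms only when the weight $0$ form has eigenvalue $k(1-k)$ with $k\equiv\ep\pmod2$. This excludes, for example, the cycle integrals of the $j$-function studied in \cite{DIT1,BFI,Andersen}.

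Our main result has no restriction on the eigenvalue or the discriminant. To state it, let $F$ be a weight $0$ weak Maass form with eigenvalue $\lambda=s(1-s)$, where $\re(s)\ge\frac12$. It has an expansion
$$
F(\tau)=F^\circ(y)+\sum_{m\ne0}\big(c_F(m)\II_s(2\pi|m|y)+\rho_F(m)\KK_s(2\pi|m|y)\big)e(mx),
$$
where $\II_s(u):=\sqrt{2\pi u}\,I_{s-\frac12}(u)\sim e^u$ and $\KK_s(u):=\sqrt{2u/\pi}\,K_{s-\frac12}(u)\sim e^{-u}$. Only finitely many $c_F(m)$ are non-zero, and we call $F$ \emph{classical} if they all vanish. Fix $\ep$ and define an entire function $\Psi$ by
$$
\Psi\big(s(1-s)\big):=\frac1{\Gamma\left(\frac{1-\ep+s}2\right)\Gamma\left(\frac{2-\ep-s}2\right)}.
$$
From now on, $k$ runs over the positive integers with $k\equiv\ep\pmod 2$. The zeros of $\Psi$ are the numbers $\lambda_k:=k(1-k)$, and they are simple. Set
$$
\alpha_k:=\frac{\Psi(\lambda)}{\Psi'(\lambda_k)(\lambda-\lambda_k)},\qquad
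A_k:=\prod_{0<l<k,\ l\text{ even}}l(2k-1-l),
$$
with $\alpha_k:=1$ if $\lambda=\lambda_k$. Using the Poincar\'e series $P_{n,2k}:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}q^n|_{2k}\gamma$ (and $P_{n,2}:=0$), we attach to $F$ the weight $2k$ cusp forms
$$
f_k:=A_k\sum_{n>0}\frac{(4\pi n)^k}{(2k-2)!}c_F(n)P_{n,2k},\qquad
g_k:=A_k\sum_{n>0}\frac{(4\pi n)^k}{(2k-2)!}\overline{c_F(-n)}P_{n,2k}.
$$
Finally, let $v$ run over an orthonormal basis $u_j$ of Hecke--Maass cusp forms and the Eisenstein series $E_t:=E(\cdot,\frac12+it)$. Write $\lambda_v=\frac14+t_v^2$ for the eigenvalue, abbreviate $\sum_j+\frac1{4\pi}\int_\R dt$ by $\int dv$, and put
$$
\{F,v\}:=4\pi\sum_{m\neq 0}|m|c_F(m)\overline{\rho_v(m)},\qquad
\alpha(v):=\frac{\Psi(\lambda)}{\Psi(\lambda_v)}\,\frac{\{F,v\}}{\lambda_v-\lambda}.
$$
If $\lambda\ge\frac14$, cusp forms with eigenvalue $\lambda$ are omitted and integrals over $t$ are principal values.

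\begin{theorem}\label{thm:main}
Let $F$ be a weight $0$ weak Maass form with any eigenvalue $\lambda\in\C$, and let $\ep\in\{0,1\}$. There is a classical form $F^\cl$ with eigenvalue $\lambda$ such that, for every $D>0$ and $Q\in\mathcal Q_D$,
\begin{multline}\label{eqn:main}
\CC_\ep(F;Q)=\CC_\ep\big(F^\cl;Q\big)+r_Q\\
+\lim_{T\to\infty}\bigg(\sum_{k\le T}\alpha_k\Big(\CC(f_k;Q)+\overline{\CC(g_k;Q)}\Big)+\int_{|t_v|\le T}\alpha(v)\,\CC_\ep(v;Q)\,dv\bigg).
\end{multline}
Here $r_Q=0$ unless $\ep=0$ and $D$ is a square. In that case $r_Q$ is twice the constant Laurent coefficient at $w=1$ of
\begin{equation}\label{eqn:B}
B(w):=\frac{4\pi\Psi(\lambda)}{\Psi(w(1-w))\,(w(1-w)-\lambda)}\sum_{m\ne0}c_F(m)\frac{|m|^w\sigma_{1-2w}(|m|)}{\pi^{-w}\Gamma(w)\zeta(2w)}.
\end{equation}
If $\re(s)>\frac12$, then $F-F^\cl$ is the linear combination of Niebur Poincar\'e series with coefficients $c_F(m)$.
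\end{theorem}

\begin{remarks}\noindent
\begin{enumerate}
\item If $D$ is a square, the two parts of the limit may each diverge like $\log T$. It then matters that both are cut off at the same $T$.
\item The closest model for \eqref{eqn:main} is Kuznetsov's spectral expansion of the Kloosterman zeta function \cite{Kuznetsov,Motohashi}. In particular, the idea of splitting off the holomorphic forms by a Neumann series comes from that theory.
\end{enumerate}
\end{remarks}

If $\lambda=\lambda_k$, all terms in the limit vanish except the $k$-th. The resulting identity, which we prove first, takes the following form.

\begin{theorem}\label{thm:harm}
Let $k\in\N$, $\ep\equiv k\pmod 2$, and let $\cM$ be any harmonic weak Maass form of weight $2-2k$. For every $Q$ of positive discriminant, square or not,
$$
\CC_\ep\big(R^{k-1}\cM;Q\big)=A_k\,\overline{\CC(\xi\cM;Q)}.
$$
\end{theorem}

\begin{remark}
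For non-square discriminants this follows from \cite[Corollary 1.2]{AS2}. Our proof is a short adaptation of the argument there, and it settles the square case raised in \cite{BGK}. The constant agrees with \cite{AS2}. The formula printed in \cite{BGK} differs from it by a factor $-\frac32$ and omits the conjugation.
\end{remark}

For $F=j$, the square case of Theorem \ref{thm:main} gives a sum formula for central $L$-values. All $L$-functions are normalized to have center $\frac12$.

\begin{corollary}\label{cor:L}
If $d>1$ is a fundamental discriminant, then
$$
\frac{\Tr_{d,d}(j)}{4\pi^2\sqrt d}=\lim_{T\to\infty}\sum_{\phi}\frac{L\left(\frac12,\phi\otimes\chi_d\right)}{\lambda_\phi L(1,\sym^2\phi)}+\frac1{2\pi}\int_\R\frac{\left|L\left(\frac12+it,\chi_d\right)\right|^2}{|\zeta(1+2it)|^2}\,\frac{dt}{\frac14+t^2}.
$$
Here $\phi$ runs over the even $u_j$ with $|t_{u_j}|\le T$ and the normalized Hecke eigenforms in $S_{2k}$ with $k\le T$ even, for which $\lambda_\phi:=k(1-k)$.
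\end{corollary}

We next ask whether a finite identity could hold for other eigenvalues, at least after taking traces. Call $F$ \emph{even} if $F(-\overline\tau)=F(\tau)$. The involution $[a,b,c]\mapsto[a,-b,c]$ shows that the traces of $F$ depend only on its even part.

\begin{theorem}\label{thm:rigid}
Let $d\ne\delta$ be fundamental discriminants of sign $(-1)^\ep$, and let $F_1,\dots,F_r$ be even weight $0$ weak Maass forms with distinct eigenvalues. Suppose that
$$
\sum_{l=1}^r\Tr_{\delta n^2,d}(F_l)=o\big(\sqrt n\big)\qquad(n\to\infty).
$$
Then $\Tr_{\delta n^2,d}(F_l)=0$ for all $l$ and $n$. Moreover, each $F_l$ is classical or has eigenvalue $k(1-k)$ for some $k\in\N$ with $(-1)^kd>0$.
\end{theorem}

The exponent $\frac12$ cannot be increased. Indeed, if $\xi\cM$ is the cusp form of weight $12$, then $\Tr_{5n^2,1}(R^5\cM)$ is non-zero for $n=1$ and is $O(n^{\frac12+o(1)})$ by Deligne's bound. Theorem \ref{thm:rigid} yields a converse to the identity of \cite{BGK}.

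\begin{corollary}\label{cor:converse}
Let $d,\delta$ be as in Theorem \ref{thm:rigid}, and let $F$ be an even weight $0$ weak Maass form which is not classical. The following are equivalent.
\begin{enumerate}
\item The eigenvalue of $F$ is $k(1-k)$ for some $k\in\N$ with $(-1)^kd>0$.
\item We have $\Tr_{\delta n^2,d}(F)=\sum_\phi\Tr_{\delta n^2,d}(\phi)+o(\sqrt n)$ for finitely many $\phi$, each a classical Maass form or a weakly holomorphic modular form of positive weight.
\end{enumerate}
\end{corollary}

Section \ref{sec:Maass} collects the analytic background. In Section \ref{sec:reg} we define the regularization and prove Theorem \ref{thm:harm}, which is applied to Poincar\'e series in Section \ref{sec:Poincare}. Theorem \ref{thm:main} and Corollary \ref{cor:L} are proved in Section \ref{sec:main}. In Section \ref{sec:modint} we realize traces as coefficients of modular integrals, and Section \ref{sec:rigid} uses these to prove the converse results.

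\section{Weak Maass forms}\label{sec:Maass}

A general reference for this section is \cite{Iwaniec}. Let $\Delta:=-y^2(\partial_x^2+\partial_y^2)$. A weight $0$ \emph{weak Maass form} is a $\Gamma$-invariant eigenfunction of $\Delta$ which is $O(e^{Cy})$ as $y\to\infty$ for some $C$. For a periodic function $H$, we write $H^\circ(y):=\int_0^1H\,dx$ and $H^*:=H-H^\circ$. Bounds for derivatives on $\HH$ refer to the hyperbolic metric, and implied constants may depend on $F$ and $Q$.

With $\zeta^*(2w):=\pi^{-w}\Gamma(w)\zeta(2w)$, the Eisenstein series $E(\cdot,w)$ has coefficients $\rho(n)=|n|^{w-1}\sigma_{1-2w}(|n|)/\zeta^*(2w)$. The classical forms with eigenvalue $\lambda\neq0$ are spanned by cusp forms and $\zeta^*(2s)E(\cdot,s)$. For $\lambda=0$ they are the constants. Since $\II_s'\KK_s-\II_s\KK_s'=2$, Green's formula on a truncated fundamental domain gives
\begin{equation}\label{eqn:obstruction}
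\{F,u_j\}=0\qquad\text{if }\lambda_{u_j}=\lambda.
\end{equation}

On functions $p(2\pi|m|y)e(mx)$, the Laplacian acts through $\DD:=u^2(1-\partial_u^2)$. We use the Kontorovich--Lebedev transform and its inverse,
\begin{equation}\label{eqn:KL}
\widehat p(t):=\int_0^\infty p(u)\KK_{\frac12+it}(u)\frac{du}{u^2},\qquad
p(u)=\frac1\pi\int_0^\infty\widehat p(t)\KK_{\frac12+it}(u)\,t\sinh(\pi t)\,dt,
\end{equation}
as well as the Mellin transform
\begin{equation}\label{eqn:Mellin}
\int_0^\infty\KK_s(u)u^{z-1}du=\frac{2^{z-1}}{\sqrt\pi}\,\Gamma\left(\frac{z+s}2\right)\Gamma\left(\frac{z+1-s}2\right).
\end{equation}
The inequality $|K_{it}(u)|\le e^{-\theta|t|}K_0(u\cos\theta)$ with $\theta=\frac\pi2-\frac1{|t|}$ gives
\begin{equation}\label{eqn:Kbound}
\KK_{\frac12+it}(u)\ll|t|^{\frac12}e^{-\frac{\pi|t|}2-\frac u{2|t|}}\qquad(|t|\ge1).
\end{equation}

Call an even function $h$ \emph{admissible} if its Fourier transform is smooth and compactly supported. Let $h(\Delta)$ be the invariant integral operator with Selberg transform $h$. Its kernel is a smooth point-pair invariant of compact support, and it multiplies eigenfunctions of eigenvalue $\frac14+t^2$ by $h(t)$. Define $p_h$ by $h(\Delta)(p(y)e^{ix})=p_h(y)e^{ix}$. Integrating by parts in $x$ shows that $p_h$ decays rapidly at $\infty$ if $p$ grows at most polynomially. If also $p=O(u^\sigma)$ at $0$, then so is $p_h$, and for $\sigma>\frac12$ the symmetry of the kernel gives $\widehat{p_h}=h\widehat p$.

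Fix an admissible $\varrho$ with $\int_\R\varrho=1$ such that $\int_\R\varrho(t)e^{irt}dt=0$ for $|r|\geq1$. Put $h_T:=1_{[-T,T]}*\varrho$. The kernel of $h_T(\Delta)$ is supported at distance at most $1$. For smooth $H$ and $T\ge1$ we have, uniformly in $\tau$,
\begin{equation}\label{eqn:local}
\big|\nabla^l\big(h_T(\Delta)H-H\big)(\tau)\big|\ll T^{-1}\|H\|_{C^4(B(\tau,3))}\qquad(l=0,1),
\end{equation}
where $B(\tau,3)$ is the ball of radius $3$. To see this, cut $H$ off outside $B(\tau,2)$. Then apply the spectral theorem on $L^2(\HH)$, the bound $|h_T(t)-1|\ll(1+|t|)/T$, and the Sobolev embedding $H^3\subset C^1$.

\section{Regularized cycle integrals}\label{sec:reg}

If $D$ is a square, then $C_Q=S_Q$ joins two cusps. Move each of them to $i\infty$ by an element of $\Gamma$. For $Y\ge2$, this splits a cycle integral into an integral over a compact arc and two integrals $\int_Y^\infty\varphi(x_0+iy)\frac{dy}y$. Here $\varphi=(\pm iy)^\kappa H$ for $\CC(H;Q)$, and $\varphi=(\mp y\partial_x)^\ep F$ for $\CC_\ep(F;Q)$.

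For $\varphi^\circ$ we take the Hadamard finite part, which discards powers and logarithms of the upper limit. Thus $y^z$ contributes $-Y^z/z$ if $z\ne0$, and $-\log Y$ if $z=0$. For $\varphi^*$ we continue $\int_Y^\infty\varphi^*(x_0+iy)e^{-zy}\frac{dy}y$ analytically from large $z$ into the upper and lower half-planes, and take the mean of the limits $z\to\pm i0$. The result is independent of $Y$, commutes with complex conjugation, and extends the ordinary integral. This follows \cite{BFK}, with principal values as in \cite{BFI}. The limits exist for terms $y^le^{2\pi my}$ by rotating the path of integration. For $\II_s$ they exist by the next lemma.

\begin{lemma}\label{lem:Ireg}
Let $\vartheta:=2^{1+\ep}\sqrt\pi$. In the regularized sense,
\begin{align*}
\int_0^\infty\II_s(u)u^{\ep-1}du&=\frac\pi2\,\vartheta\,\Psi(\lambda)\cot\frac{\pi(s+\ep)}2,\\
\int_0^\infty\II_k(u)u^{\ep-1}du&=-\vartheta\,(2k-1)\Psi'(\lambda_k).
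\end{align*}
\end{lemma}

\begin{proof}
Insert $e^{-zu}$, rotate the path to the imaginary axis, and use $\II_s(\pm iu)=e^{\pm\frac{\pi is}2}\sqrt{2\pi u}J_{s-\frac12}(u)$. By Weber's integral, taken as an Abel limit \cite[\S\S13.2, 13.24]{Watson}, the two limits are
$$
e^{\pm\frac{\pi i(s+\ep)}2}\,2^\ep\sqrt\pi\;\Gamma\left(\tfrac{s+\ep}2\right)\big/\,\Gamma\left(\tfrac{s+1-\ep}2\right).
$$
The reflection formula gives the first claim, and the second follows as $s\to k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
Let $L:=-2iy^2\frac{\partial}{\partial\overline\tau}$. For $H$ of weight $2\kappa$ we have $y^{\kappa+1}RH+y^{\kappa-1}LH=2y\partial_y(y^\kappa H)$. Moving $S_Q$ to the imaginary axis by an element of $\mathrm{SL}_2(\R)$, we obtain as in \cite{AS2}
\begin{equation}\label{eqn:parts}
\CC(RH;Q)-\CC(LH;Q)=2i\int_{C_Q}d\Big(D^{-\frac\kappa2}H(\tau)Q(\tau,1)^\kappa\Big).
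\end{equation}
The same parametrization shows that $\CC(L\cM;Q)=\overline{\CC(\xi\cM;Q)}$, and that $2\CC_1(H;Q)=\CC(RH;Q)+\CC(LH;Q)$ if $\kappa=0$.

We claim that \eqref{eqn:parts} vanishes for $H=R^l\cM$ with $0\le l<k$. This is clear if $C_Q$ is closed. Otherwise put $\varphi:=(\pm iy)^\kappa H$ on each ray. Then
$$
\int_Y^\infty\partial_y\varphi^*\,e^{-zy}dy=-\varphi^*(x_0+iY)e^{-zY}+z\int_Y^\infty\varphi^*e^{-zy}dy,
$$
and the last term tends to $0$ as $z\to\pm i0$. So the integral in \eqref{eqn:parts} is the difference of the coefficients of $y^0$ in $\varphi^\circ$ at the two ends. But $\varphi^\circ$ is a linear combination of $y^k$ and $y^{1-k}$. For $k\ge2$ both coefficients therefore vanish. For $k=1$ we have $\kappa=0$, so they are equal. This proves the claim.

Since $LR^l\cM=l(2k-1-l)R^{l-1}\cM$, we conclude that $\CC(R\cM;Q)=\overline{\CC(\xi\cM;Q)}$ and
$$
\CC\big(R^{l+1}\cM;Q\big)=l(2k-1-l)\,\CC\big(R^{l-1}\cM;Q\big)\qquad(0<l<k).
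$$
Moreover, $\CC_\ep(R^{k-1}\cM;Q)=\CC(R^{k-1+\ep}\cM;Q)$. The recursion for even $l$ now gives the theorem.
\end{proof}

We also need bounds for the terms in \eqref{eqn:main}.

\begin{lemma}\label{lem:sharp}
For every $Q$ of positive discriminant,
$$
\lim_{T\to\infty}\int\big(h_T(t_v)-1_{[-T,T]}(t_v)\big)\,\alpha(v)\,\CC_\ep(v;Q)\,dv=0.
$$
\end{lemma}

\begin{proof}
Write $t=|t_v|$. We have $\rho_v(1)\ll e^{\frac{\pi t}2}t^{o(1)}$, by \cite{HL} for cusp forms and by $\zeta(1+2it)^{-1}\ll\log t$ for Eisenstein series. The trivial bound for Hecke eigenvalues and Stirling's formula then give $\alpha(v)\ll t^{-\frac32-\ep+o(1)}$.

Iwaniec and Sarnak \cite{IS} proved that $\|u_j\|_\infty\ll t^{\frac5{12}+o(1)}$. By \eqref{eqn:Kbound}, we have $E_t^*\ll t^{1+o(1)}$ for $y\ge\frac12$, and every $v^*$ is $O(t^2e^{-y/t})$ for $y\geq t^2$. A derivative costs a factor $O(t)$, by elliptic estimates on discs of radius $1/t$. The part of $C_Q$ below height $t^2$ has length $O(\log t)$, and the constant term of $E_t$ contributes $O(t^\ep)$. Hence
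$$
\alpha(u_j)\CC_\ep(u_j;Q)\ll t^{-\frac{13}{12}+o(1)},\qquad\alpha(E_t)\CC_\ep(E_t;Q)\ll t^{-\frac12+o(1)}.
$$
By Weyl's law, the range $N\le t<N+1$ contributes $O(N^{-\frac1{12}+o(1)})$ to $\int|\alpha(v)\CC_\ep(v;Q)|dv$ for large $N$. Finally, $h_T-1_{[-T,T]}$ and $h_T'$ are $O((1+|t-T|)^{-3})$. This proves the lemma, with the bound on $h_T'$ controlling the principal values.
\end{proof}

\section{Poincar\'e series}\label{sec:Poincare}

For $m\ne0$ and $\re(w)>1$, the \emph{Niebur Poincar\'e series} is
$$
\FF_m(w;\tau):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\II_w\big(2\pi|m|\im(\gamma\tau)\big)\,e\big(m\re(\gamma\tau)\big).
$$
We set $F^{(w)}:=\sum_mc_F(m)\FF_m(w;\cdot)$ and recall some facts from \cite{Niebur,Fay,Hejhal}. If $y>\max_\gamma\im(\gamma z)$, the kernel of $(\Delta-w(1-w))^{-1}$ on $\Gamma\backslash\HH$ is
\begin{equation}\label{eqn:Green}
G_w(\tau,z)=\frac{y^{1-w}}{2w-1}E(z,w)+\sum_{n\ne0}\frac{\FF_{-n}(w;z)}{4\pi|n|}\KK_w(2\pi|n|y)e(nx).
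\end{equation}
Both $G_w$ and $\FF_m(w;\cdot)$ continue meromorphically to $\re(w)>0$, and the constant term of $\FF_m$ is a multiple of $y^{1-w}$. In $\re(w)\ge\frac12$, the poles of $F^{(w)}$ are simple and occur only where $w(1-w)$ is a cuspidal eigenvalue. The residue there is a multiple of $\sum\{F,u_j\}u_j$, summed over that eigenspace. By \eqref{eqn:obstruction}, $F^{(w)}$ is thus regular at $w=s$, and $F-F^{(s)}$ is classical. For $n>0$, the function $\FF_{-n}(1;\cdot)$ is a polynomial in $j$.

\begin{lemma}\label{lem:Fk}
For every $Q$ of positive discriminant,
$$
\CC_\ep\big(F^{(k)};Q\big)=\CC(f_k;Q)+\overline{\CC(g_k;Q)}.
$$
\end{lemma}

\begin{proof}
For $n>0$ and $k\ge2$, the weight $2-2k$ Maass--Poincar\'e series $\cM_n=q^{-n}+O(1)$ satisfies (see \cite[Sections 4 and 6]{BGK})
$$
R^{k-1}\cM_n=(4\pi n)^{k-1}\FF_{-n}(k;\cdot),\qquad\xi\cM_n=\frac{(4\pi n)^{2k-1}}{(2k-2)!}P_{n,2k}.
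$$
For $k=1$ this holds with $\cM_n=\FF_{-n}(1;\cdot)$. Now apply Theorem \ref{thm:harm} and $\FF_n(k;\cdot)=\overline{\FF_{-n}(k;\cdot)}$.
\end{proof}

For a function $p$ on $(0,\infty)$, let
$$
[p](\tau):=\sum_{m\ne0}c_F(m)\,p(2\pi|m|y)\,e(mx).
$$
If $p=O(u^2)$ at $0$, set $\PP[p]:=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}[p]\circ\gamma$. We extend this linearly to functions $p=C\II_1+O(u^2)$ by $\PP[\II_1]:=F^{(1)}$. Then $h(\Delta)\PP[p]=\PP[p_h]$. If $p$ also decays rapidly at $\infty$, then $\PP[p]$ is bounded and
\begin{equation}\label{eqn:unfold}
\langle\PP[p],1\rangle=0,\qquad\langle\PP[p],v\rangle=\tfrac12\{F,v\}\,\widehat p(t_v).
\end{equation}
For $C=0$ this follows by unfolding. It remains to treat $p=\eta\II_1$ for a smooth cutoff $\eta$ equal to $1$ near $0$. For this, unfold $\PP[\eta\II_w]=F^{(w)}-\PP[(1-\eta)\II_w]$ with $w>1$, and let $w\to1$. The convergence is bounded, by the Fourier expansion of $F^{(w)}$.

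\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:L}}\label{sec:main}

If $\lambda=\lambda_k$, then Theorem \ref{thm:main} is Lemma \ref{lem:Fk}, with $F^\cl=F-F^{(k)}$. We may therefore assume that $\Psi(\lambda)\ne0$. The plan is to show that
$$
F^\flat:=F-\sum_k\alpha_kF^{(k)}
$$
grows only polynomially, and then to expand it spectrally.

\subsection{Removing the exponential growth}
Writing $k=2n+2-\ep$, we compute
\begin{equation}\label{eqn:beta}
\beta_k:=\frac1{\Psi'(\lambda_k)}=2(-1)^n(2k-1)\frac{\Gamma\left(n+\frac32-\ep\right)}{n!}.
\end{equation}
Since $\II_k(u)\le2u^ke^u/k!$, all series over $k$ in this subsection converge locally uniformly, together with their derivatives. Neumann's expansion \cite[\S5.2]{Watson} states that
$$
\left(\frac u2\right)^\mu=\sum_{n\ge0}(-1)^n(\mu+2n)\frac{\Gamma(\mu+n)}{n!}I_{\mu+2n}(u).
$$
With $\mu=\frac32-\ep$ and \eqref{eqn:Mellin}, it gives
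\begin{equation}\label{eqn:Neumann}
\sum_k\beta_k\II_k(u)=\vartheta u^{2-\ep},\qquad\widehat{\vartheta u^{2-\ep}}(t)=\frac2{\Psi\left(\frac14+t^2\right)}.
\end{equation}

\begin{lemma}\label{lem:psi}
The function $\psi:=\II_s-\sum_k\alpha_k\II_k$ and its derivative are bounded on $[1,\infty)$, locally uniformly in $s$. If $\re(s)>\frac12$, then
$$
\widehat\psi(t)=\frac{2\Psi(\lambda)}{\Psi\left(\frac14+t^2\right)\left(t^2+\left(s-\frac12\right)^2\right)}.
$$
\end{lemma}

\begin{proof}
By \eqref{eqn:Neumann}, we have
\begin{equation}\label{eqn:ode}
(\DD-\lambda)\psi=\vartheta\Psi(\lambda)u^{2-\ep}.
\end{equation}
Write $\sum_k\alpha_k\II_k(u)=\sum_ke_ku^k$. Then \eqref{eqn:ode} says that $(k-s)(k+s-1)e_k=e_{k-2}$, where $e_{-\ep}:=\vartheta\Psi(\lambda)$. Hence
$$
e_k=\frac{2^{1-k}\sqrt\pi}{\Gamma\left(\frac{k-s}2+1\right)\Gamma\left(\frac{k+s+1}2\right)}\sim\frac2{k!}.
$$
As $k$ has fixed parity, it follows that $\sum_ke_ku^k\sim e^u$, so $\psi=o(e^u)$. By variation of parameters, $\psi$ therefore differs by a multiple of $\KK_s$ from
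$$
\frac{\vartheta\Psi(\lambda)}2\left(\KK_s(u)\int_1^u\II_s(z)z^{-\ep}dz+\II_s(u)\int_u^\infty\KK_s(z)z^{-\ep}dz\right).
$$
The multiple depends continuously on $s$, and the bounds follow. The formula for $\widehat\psi$ follows from \eqref{eqn:ode} and \eqref{eqn:Neumann} by integrating by parts twice. The boundary terms at $0$ vanish because $\re(s)>\frac12$.
\end{proof}

For $y\gg1$ we have $\sum_{\gamma\ne1}\im(\gamma\tau)^2\ll1/y$, the sum running over $\Gamma_\infty\backslash\Gamma$. So for some $C$ and all $k\geq2$,
\begin{equation}\label{eqn:tail}
F^{(k)}-[\II_k]\ll\frac{C^k}{k!\,y},\qquad\text{and hence}\qquad\big(F^\flat\big)^*-[\psi]\ll\frac1y.
\end{equation}
The same bounds hold for derivatives of order at most $4$. In particular, $F^\flat$ has polynomial growth.

\subsection{The spectral expansion}

\begin{proposition}\label{prop:spectral}
There is a classical form $F^\cl$ with eigenvalue $\lambda$ such that, for every admissible $h$,
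$$
h(\Delta)\big(F^\flat-F^\cl\big)=\int h(t_v)\,\alpha(v)\,v\,dv.
$$
If $\re(s)>\frac12$, then $F^\cl=F-F^{(s)}$.
\end{proposition}

\begin{proof}
Call the right-hand side $V_h$. It has polynomial growth, by the bounds in the proof of Lemma \ref{lem:sharp}. By \eqref{eqn:Neumann},
$$
(\Delta-\lambda)F^\flat=\Psi(\lambda)U,\qquad\text{where}\quad U:=\sum_k\beta_kF^{(k)}=\PP\big[\vartheta u^{2-\ep}\big].
$$
The function $h(\Delta)U=\PP[(\vartheta u^{2-\ep})_h]$ and its Laplacian are bounded. By \eqref{eqn:unfold} and \eqref{eqn:Neumann}, its spectral expansion is
$$
h(\Delta)U=\int h(t_v)\frac{\{F,v\}}{\Psi(\lambda_v)}\,v\,dv.
$$
In view of \eqref{eqn:obstruction}, $N_h:=h(\Delta)F^\flat-V_h$ is annihilated by $\Delta-\lambda$, so it is a classical form. Write $s=\frac12+it_F$, and fix an admissible $h_0$ with $h_0(t_F)=1$. Then
$$
N_h=h_0(\Delta)N_h=N_{hh_0}=h(\Delta)N_{h_0},
$$
so $F^\cl:=N_{h_0}$ has the required property.

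Now let $\re(s)>\frac12$. Then $V_h$ and $F^\flat-(F-F^{(s)})$ are square-integrable, and hence so is $F^\cl-(F-F^{(s)})$. As $\lambda\notin[\frac14,\infty)$, this form vanishes unless $\lambda=0$. If $\lambda=0$, it is constant and equals $\PP[\psi_{h_0}]-V_{h_0}$, which has mean zero by \eqref{eqn:unfold}.
\end{proof}

\subsection{Closed geodesics}
Subtracting $F^\cl$ from $F$ does not change the $c_F(m)$, so assume that $F^\cl=0$. By Lemmas \ref{lem:sharp} and \ref{lem:Fk}, Theorem \ref{thm:main} is equivalent to
\begin{equation}\label{eqn:goal}
\CC_\ep\Big(F-\sum_{k\le T}\alpha_kF^{(k)};Q\Big)-\int h_T(t_v)\,\alpha(v)\,\CC_\ep(v;Q)\,dv\longrightarrow r_Q.
\end{equation}
Set
$$
H_T:=F-\sum_{k\le T}\alpha_kF^{(k)}-h_T(\Delta)F^\flat=\sum_{k>T}\alpha_kF^{(k)}+F^\flat-h_T(\Delta)F^\flat.
$$
By Proposition \ref{prop:spectral}, a compact arc of $C_Q$ contributes $\int\partial_n^\ep H_T\,d\ell$ to \eqref{eqn:goal}. By \eqref{eqn:local}, $H_T$ and its gradient tend to $0$ locally uniformly. This proves \eqref{eqn:goal} if $D$ is not a square.

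\subsection{Square discriminants}
It remains to show that each of the two rays contributes $r_Q/2$ to \eqref{eqn:goal}. We treat the constant and non-constant Fourier terms separately.

The constant terms contribute only if $\ep=0$. We have $\alpha(E_t)=B(\frac12-it)$. Fix $\sigma\in(1,2)$ with $\sigma\ne\re(s)$. In the strip $\frac12\le\re(w)\le\sigma$, the function $B$ has at most simple poles, located at $s$ and $1-s$, and it is $O(|w|^{-\frac32+o(1)})$ for large $|w|$. Letting $T\to\infty$ in Proposition \ref{prop:spectral} with $h=h_T$, and using the functional equation of $E(\cdot,w)$, we find
$$
\big(F^\flat\big)^\circ(y)=\frac1{2\pi i}\int_{(\frac12)}B(w)y^{1-w}dw.
$$
By \eqref{eqn:tail}, the contribution of the constant terms on a ray thus tends to
$$
\int_Y^\infty\big(F^\flat\big)^\circ(y)\frac{dy}y-\frac1{2\pi i}\int_{(\frac12)}B(w)\frac{Y^{1-w}}{w-1}dw,
$$
where the first integral is a finite part. Move both $w$-integrals to $\re(w)=\sigma$, counting poles on the initial line with weight $\frac12$. The shifted integrals cancel by Fubini's theorem, and so do the residues at $w\ne1$. If $B(w)=\frac{B_{-1}}{w-1}+B_0+\cdots$, what remains is
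$$
B_{-1}\log Y+(B_0-B_{-1}\log Y)=B_0=\tfrac12r_Q.
$$

The functions $v^*$ decay exponentially, so the non-constant terms contribute $\int_Y^\infty(\mp y\partial_x)^\ep H_T^*\,\frac{dy}y$. We show that this tends to $0$. Put
$$
p_T:=\II_s-\sum_{k\le T}\alpha_k\II_k-\psi_{h_T}=\sum_{k>T}\alpha_k\II_k+\psi-\psi_{h_T}.
$$
By \eqref{eqn:tail} and \eqref{eqn:local}, $H_T^*-[p_T]$ and its gradient are $O(T^{-1}y^{-1})$ for $y\geq Y$. By \eqref{eqn:local} again, $p_T(u)\ll T^{-1}u^{\frac12}$ for bounded $u$. Hence it suffices to prove that
\begin{equation}\label{eqn:pT}
\int_0^\infty p_T(u)u^{\ep-1}du\longrightarrow0.
\end{equation}

Suppose first that $\re(s)>\frac12$. We apply \eqref{eqn:KL} to $\psi_{h_T}$ and integrate in $u$, which is justified by \eqref{eqn:Kbound}. By Lemma \ref{lem:psi}, \eqref{eqn:Mellin}, and
\begin{equation}\label{eqn:dup}
\left|\Gamma\left(\tfrac14+\tfrac{it}2\right)\Gamma\left(\tfrac34+\tfrac{it}2\right)\right|^2=\frac{2\pi^2}{\cosh(\pi t)},
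\end{equation}
we obtain
\begin{align}
\int_0^\infty\psi_{h_T}(u)u^{\ep-1}du&=\vartheta\Psi(\lambda)\int_0^\infty\frac{h_T(t)\,t\tanh(\pi t)}{t^2+\left(s-\frac12\right)^2}\,dt\notag\\
&=\vartheta\Psi(\lambda)\left(\log T-\frac{\Gamma'}{\Gamma}(s)+o(1)\right).\label{eqn:cont}
\end{align}
The second step uses the classical formula
$$
\frac{\Gamma'}\Gamma\left(z+\tfrac12\right)=\log z+2\int_0^\infty\frac{t\,dt}{(t^2+z^2)(e^{2\pi t}+1)}\qquad(\re(z)>0).
$$
The error in \eqref{eqn:cont} is uniform for bounded $s$ with $\re(s)>\frac12$. Indeed, the $t$-integral is the Cauchy integral $\frac12\int_\R\frac{h_T(t)\tanh(\pi t)}{t-i(s-1/2)}dt$, and $h_T\to1$ in $C^1$ on bounded sets. For fixed $T$, the left-hand side of \eqref{eqn:cont} is continuous in $s$ by Lemma \ref{lem:psi}. So the asymptotic formula \eqref{eqn:cont} also holds for $\re(s)=\frac12$.

Next, Lemma \ref{lem:Ireg} gives
\begin{multline*}
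-\sum_{k\le T}\alpha_k\int_0^\infty\II_k(u)u^{\ep-1}du=\vartheta\Psi(\lambda)\sum_{k\le T}\left(\frac1{k-s}+\frac1{k+s-1}\right)\\
=\vartheta\Psi(\lambda)\left(\log\frac T2-\frac12\frac{\Gamma'}\Gamma\left(1-\frac{s+\ep}2\right)-\frac12\frac{\Gamma'}\Gamma\left(\frac{s+1-\ep}2\right)+o(1)\right).
\end{multline*}
By the duplication formula, $\frac{\Gamma'}\Gamma(s)=\log2+\frac12\frac{\Gamma'}\Gamma(\frac{s+\ep}2)+\frac12\frac{\Gamma'}\Gamma(\frac{s+1-\ep}2)$. Including the integral of $\II_s$ from Lemma \ref{lem:Ireg}, we see that the integral in \eqref{eqn:pT} tends to
$$
\frac{\vartheta\Psi(\lambda)}2\left(\pi\cot\frac{\pi(s+\ep)}2+\frac{\Gamma'}\Gamma\left(\frac{s+\ep}2\right)-\frac{\Gamma'}\Gamma\left(1-\frac{s+\ep}2\right)\right).
$$
This is $0$ by the reflection formula, and Theorem \ref{thm:main} is proved.\qed

\subsection{Central $L$-values}
\begin{proof}[Proof of Corollary \ref{cor:L}]
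Take $F=j$ and $\ep=0$. Then $\lambda=0$, $\Psi(0)=\pi^{-\frac12}$, and the only non-zero $c_F(m)$ is $c_F(-1)=1$. The trace runs over $Q=[0,d,c]$ with $c\in(\Z/d\Z)^\times$, weighted by $(\frac dc)$. Neither $r_Q$ nor the cycle integral of the constant $F^\cl$ depends on $c$, so both drop out.

Odd $v$ have trace $0$. For even $v$ and normalized eigenforms $f\in S_{2k}$, Gauss sums and \eqref{eqn:Mellin} give
\begin{align*}
\Tr_{d,d}(v)&=\sqrt{d/\pi}\;\rho_v(1)\left|\Gamma\left(\tfrac14+\tfrac{it_v}2\right)\right|^2L\left(\tfrac12,v\otimes\chi_d\right),\\
\Tr_{d,d}(f)&=i^k\sqrt d\,(2\pi)^{-k}(k-1)!\,L\left(\tfrac12,f\otimes\chi_d\right).
\end{align*}
Here $L(\frac12,E_t\otimes\chi_d)=|L(\frac12+it,\chi_d)|^2$ and $|\rho_{E_t}(1)|^2=\cosh(\pi t)/|\zeta(1+2it)|^2$. The Rankin--Selberg method yields
$$
|\rho_{u_j}(1)|^2=\frac{\cosh(\pi t_{u_j})}{2L(1,\sym^2u_j)},\qquad\|f\|^2=\frac{2(2k-1)!}{\pi(4\pi)^{2k}}L(1,\sym^2f).
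$$
Finally, $g_k=A_k(4\pi)^{1-k}\sum_ff/\|f\|^2$ by Petersson's formula, and $\beta_kA_k=-i^k\sqrt\pi\,(2k-1)!!$ by \eqref{eqn:beta}. Inserting these formulas and \eqref{eqn:dup} into \eqref{eqn:main} gives the claim.
\end{proof}

\section{Modular integrals}\label{sec:modint}

From now on, $d\ne\delta$ are fundamental discriminants of sign $(-1)^\ep$, so $d\delta$ is not a square. Let $H|T_n(\tau):=\sum_{n_1n_2=n}\sum_{b\bmod n_2}H(\frac{n_1\tau+b}{n_2})$. Then $\FF_{\pm1}|T_n=\FF_{\pm n}$, and a non-constant classical Hecke eigenform has eigenvalues $n\rho(n)/\rho(1)$.

By a \emph{cycle} we mean a function $\nu$ on classes of primitive forms of positive non-square discriminant which has finite support and satisfies $\nu(-Q)=(-1)^\ep\nu(Q)$. We write $\nu(H):=\sum_Q\nu(Q)\CC_\ep(H;Q)$, summing over classes. Each $\Tr_{\delta n^2,d}$ is given by a cycle. The following relation is standard, but we include a proof.

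\begin{lemma}\label{lem:Hecke}
For every smooth $\Gamma$-invariant function $H$,
$$
\fa_H(n):=\Tr_{\delta,d}(H|T_n)=\sum_{m\mid n}\left(\frac\delta{n/m}\right)\Tr_{\delta m^2,d}(H).
$$
\end{lemma}

\begin{proof}
Hecke correspondences map closed geodesics to sums of closed geodesics. So the difference of the two sides is $\nu(H)$ for a real cycle $\nu$. The Hecke equivariance of the Shintani lift \cite{Kohnen} says that $\sum\nu(Q)\CC(f;Q)=0$ for all $f\in S_{2k}$ with $k\equiv\ep\pmod2$. Up to a non-zero constant, this functional is the inner product with the cusp form $\sum_Q\nu(Q)D_Q^{k/2}Q(\tau,1)^{-k}$. Here the sum is over all primitive $Q$, and $D_Q$ is the discriminant. This cusp form therefore vanishes. Choose $\tau$ such that the numbers $|Q(\tau,1)|/\sqrt{D_Q}$ are distinct for distinct pairs $\pm Q$. Letting $k\to\infty$ shows that $\nu=0$.
\end{proof}

Let $F$ be an even weak Maass form with eigenvalue $\lambda$, and define a cycle by $\nu_F(H):=\sum_{m>0}c_F(m)\fa_H(m)$. The function
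$$
X_Q(\tau):=-\frac{a|\tau|^2+bx+c}{y\sqrt{D_Q}}
$$
is the hyperbolic sine of the signed distance to $S_Q$, and it is positive to the left of $S_Q$. Let $\omega$ be the solution of
\begin{equation}\label{eqn:Legendre}
(1+X^2)\omega''+2X\omega'+\lambda\omega=0,\qquad\omega(0)=\ep,\quad\omega'(0)=\ep-1.
\end{equation}
It is holomorphic on $\C\setminus\pm i[1,\infty)$ and grows polynomially at infinity. Moreover, $\omega_Q:=\omega\circ X_Q$ satisfies $\Delta\omega_Q=\lambda\omega_Q$.

The next construction adapts the wall-crossing of locally harmonic Maass forms \cite{BKK} and the modular integrals of \cite{DIT2} to arbitrary eigenvalues.

\begin{proposition}\label{prop:Phi}
There is a function
$$
\Phi(\tau)=\Phi^\circ(y)+\sum_{n\ne0}\frac{\fa_F(|n|)}{|n|}\KK_s(2\pi|n|y)e(nx)
$$
with the following properties. The term $\Phi^\circ$ is a finite linear combination of functions $y^z$ and $y^z\log y$, the function $(\Delta-\lambda)\Phi$ is constant, and $\Phi\ll y^C+y^{-C}$ for some $C$. If $\gamma\in\Gamma$ and $\beta:=\gamma\infty\ne\infty$, then
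\begin{equation}\label{eqn:cocycle}
\Phi\big(\gamma^{-1}\tau\big)-\Phi(\tau)=16\pi\sum_{a>0>Q(\beta,1)}\nu_F(Q)\,\omega_Q(\tau),
\end{equation}
where the sum runs over primitive $Q=[a,b,c]$ and has finitely many non-zero terms.
\end{proposition}

\begin{proof}
The statement is linear in $F$. If $F$ is a non-constant classical Hecke eigenform, take $\Phi=\Tr_{\delta,d}(F)F/\rho_F(1)$. If $F=1$, take $\Phi=-\Tr_{\delta,d}(1)\log(\sqrt y|\eta(\tau)|^2)$, with $\eta$ the Dedekind eta function. It remains to treat $F=F^{(s)}$.

For $\re(w)>1$, let $\GG_w(\tau):=\nu_F(G_w(\tau,\cdot))$. As a distribution on $\HH$, $(\Delta-w(1-w))\GG_w$ is
$$
\varphi\longmapsto2\sum_{a>0}\nu_F(Q)\int_{S_Q}\partial_n^\ep\varphi\,d\ell.
$$
Form $\omega_Q$ with eigenvalue $w(1-w)$. For $a>0$, let $1_Q$ be the characteristic function of the half-disc $X_Q>0$. By Green's formula and the initial values in \eqref{eqn:Legendre}, $(\Delta-w(1-w))(1_Q\omega_Q)$ is the distribution $\varphi\mapsto\int_{S_Q}\partial_n^\ep\varphi\,d\ell$. Hence
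\begin{equation}\label{eqn:Phiw}
\Phi_w:=8\pi\GG_w-16\pi\sum_{a>0}\nu_F(Q)1_Q\omega_Q
\end{equation}
is a smooth periodic eigenfunction. The sum has $O(1/y)$ non-zero terms, each with $X_Q\ll1/y$, and it is empty for large $y$. So the Fourier expansion of $\Phi_w$ can be read off from \eqref{eqn:Green}. Since traces depend only on even parts, and $F^{(w)}=\sum_{m>0}c_F(m)(\FF_1+\FF_{-1})|T_m$, we have for $n>0$
$$
2\nu_F(\FF_{\pm n})=\nu_F\big((\FF_1+\FF_{-1})|T_n\big)=\fa_{F^{(w)}}(n).
$$
Thus $\Phi_w$ has the required coefficients for $F^{(w)}$. On a small horoball at $\beta$ we have $\Phi_w(\gamma^{-1}\tau)=8\pi\GG_w(\tau)$, and $1_Q=1$ there exactly when $Q(\beta,1)<0$. This proves \eqref{eqn:cocycle} on the horoball, and hence everywhere by analyticity.

Now continue in $w$, and let $\Phi$ be the constant Laurent coefficient of $\Phi_w$ at $w=s$. The non-constant Fourier terms are regular there because $F^{(w)}$ is. The constant term is regular as well, except for a possible simple pole at $w=1$, which produces a multiple of $\log y$. The growth bound follows from \eqref{eqn:Phiw}, \eqref{eqn:Green}, and Cauchy's formula in $w$.
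\end{proof}

\section{Proof of Theorem \ref{thm:rigid} and Corollary \ref{cor:converse}}\label{sec:rigid}

\subsection{Separating the eigenvalues}
Let $F_l$ have eigenvalue $s_l(1-s_l)$. Write $\fa_l:=\fa_{F_l}$, and let $\Phi_l$ be given by Proposition \ref{prop:Phi}. Choose a non-zero $W\in C_c^\infty((0,\infty))$ on whose support no $\KK_{s_l}(2\pi\,\cdot)$ vanishes. Define Schwartz functions $\varphi_l$ by
$$
\int_\R\varphi_l(t)e(ut)\,dt=\frac{W(u)}{\KK_{s_l}(2\pi u)},
$$
the right-hand side being $0$ outside the support of $W$. All moments of $\varphi_l$ vanish. For $g\in G:=\mathrm{PSL}_2(\R)$, put
$$
\W_l(g):=\int_\R\Phi_l\big(g(t+i)\big)\varphi_l(t)\,dt.
$$
The function $\Phi_l$ has polynomial growth, and by elliptic regularity so do its derivatives. Hence $\W_l$ is smooth. It is an average of right translates of $g\mapsto\Phi_l(gi)$, and this average kills constants. So the Casimir operator $\Omega$, normalized to extend $\Delta$, satisfies $\Omega\W_l=s_l(1-s_l)\W_l$. On the subgroup $P$ of maps $p_{x,y}:\tau\mapsto y\tau+x$, we have
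\begin{equation}\label{eqn:WP}
\W_l(p_{x,y})=\sum_{n\ge1}\frac{\fa_l(n)}nW(ny)e(nx).
\end{equation}
The key point is that $\W_l$ is almost $\Gamma$-invariant near $P$.

\begin{lemma}\label{lem:almost}
Let $g$ lie in a fixed compact subset of $G$, and let $\gamma\in\Gamma$. If $g\infty=\gamma\infty=\beta\in\mathbb Q$ and $|\beta|$ is large, then for every $M$
$$
\W_l\big(\gamma^{-1}g\big)-\W_l(g)\ll_M|\beta|^{-M}.
$$
\end{lemma}

\begin{proof}
We estimate the terms of \eqref{eqn:cocycle}, uniformly in $Q$. Their discriminants are bounded. So the two roots $z$ of $Q$ lie within $O(1/a)$ of $\beta$, on opposite sides, and there are $O(1)$ terms for each $a$. If $(g_3,g_4)$ is the bottom row of $g$, then $|g_3|\asymp|\beta|^{-1}$ and
$$
g^{-1}z=-\frac{g_4}{g_3}+\frac1{g_3^2(\beta-z)}.
$$
Hence $Q\circ g$ has roots $z_1<0<z_2$ with $\Lambda:=\min(|z_1|,|z_2|)\gg a\beta^2$, and
$$
X(t):=X_Q\big(g(t+i)\big)=\pm\frac{(t-z_1)(t-z_2)+1}{z_2-z_1}.
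$$
We have $\Lambda/3\le|X(0)|\le\Lambda$, $|X'(0)|\le1$, and $|X''|\le1/\Lambda$. Thus, for some fixed $C$, the function $\omega(X(t))$ is holomorphic and $O(\Lambda^C)$ on the disc $|t|\le\Lambda/8$. It is also $O(\Lambda^C(1+|t|/\Lambda)^{2C})$ on $\R$. For integers $N\ge2C$, it therefore differs on $\R$ from its Taylor polynomial of degree $N-1$ by $O(\Lambda^{C-N}|t|^N)$. As the moments of $\varphi_l$ vanish, the term attached to $Q$ contributes $O((a\beta^2)^{C-N})$. Now sum over $a$ and take $N$ large.
\end{proof}

\begin{proposition}\label{prop:separate}
Under the hypothesis of Theorem \ref{thm:rigid}, we have $\fa_l(n)=0$ for all $l$ and $n$.
\end{proposition}

\begin{proof}
Let $\fa:=\sum_l\fa_l$ and $\W:=\sum_l\W_l$. By Lemma \ref{lem:Hecke}, $|\fa(n)|\le\theta\sigma_{1/2}(n)+O_\theta(1)$ for every $\theta>0$. Since $\sum_{n\le N}\sigma_{1/2}(n)^2\ll N^2$, we get $\sum_{n\le N}|\fa(n)|^2=o(N^2)$. By \eqref{eqn:WP} and Parseval's identity,
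\begin{equation}\label{eqn:L2}
\int_0^1|\W(p_{x,y})|^2dx\longrightarrow0\qquad(y\to0).
\end{equation}

Suppose that $\W(p_0)\ne0$ for some $p_0\in P$. By Lemma \ref{lem:almost} and the $\Gamma_\infty$-invariance of $\W$, there is an open neighborhood $\mathcal U$ of $p_0$ in $G$ such that $|\W|\ge\frac12|\W(p_0)|$ on $P\cap\Gamma\mathcal U$. The closed horocycles $\{p_{x,y}:0\le x\le1\}$ equidistribute in $\Gamma\backslash G$ as $y\to0$ \cite{Sarnak}. So a proportion of them which is bounded below lies in $\Gamma\mathcal U$, contradicting \eqref{eqn:L2}. Hence $\W=0$ on $P$.

In Lemma \ref{lem:almost} we have $\gamma^{-1}g\in P$. It follows that $\W(g)\ll_M|g_3|^M$ near any point of $P$, first if $g\infty$ is rational, and then for all $g$ by continuity. So $\W$ vanishes to infinite order along $P$. Therefore
$$
\Omega^N\W=\sum_l\big(s_l(1-s_l)\big)^N\W_l
$$
vanishes on $P$ for every $N\ge0$. As the eigenvalues are distinct, each $\W_l$ vanishes on $P$. The claim now follows from \eqref{eqn:WP}.
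\end{proof}

\subsection{The exceptional eigenvalues}
\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The traces vanish by Proposition \ref{prop:separate}, Lemma \ref{lem:Hecke}, and induction on $n$. Suppose that $F=F_l$ is not classical, and let $m$ be maximal with $c_F(m)\ne0$. Let $Q_0=[1,b_0,c_0]$, with $c_0<0$, be the principal form of discriminant $d\delta m^2$. By Lemma \ref{lem:Hecke}, $\nu_F([1,\pm b_0,c_0])=c_F(m)\ne0$.

Since $\Phi=\Phi^\circ$, equation \eqref{eqn:cocycle} with $\gamma\tau=-1/\tau$ and $\tau=iy$ reads
\begin{equation}\label{eqn:axis}
\Phi^\circ\left(\frac1y\right)-\Phi^\circ(y)=16\pi\sum_{a>0>c}\nu_F(Q)\,\omega\left(-\frac{ay^2+c}{y\sqrt{D_Q}}\right).
\end{equation}
For complex $y$ with $\re(y)>0$, the argument of $\omega$ is purely imaginary only if $|y|^2=|c|/a$, and then its absolute value is less than $1$. So \eqref{eqn:axis} continues to this half-plane.

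Let $z_0$ be a root of $Q_0(z,1)$, and let $y\to iz_0$ from the right. The argument of $\omega$ has a finite limit, which is $\pm i$ exactly when $Q(z_0,1)Q(-z_0,1)=0$. Since $z_0$ is irrational, this means that $Q=[1,\pm b_0,c_0]$, and these forms give identical terms. All other terms on both sides of \eqref{eqn:axis} stay bounded. Hence $\omega$ stays bounded along a path tending to $i$ or $-i$.

At both of these points, the exponents of \eqref{eqn:Legendre} are $0,0$. So a solution there is either holomorphic or has a logarithmic singularity. As $\omega$ is even or odd, it is holomorphic at both points. It is therefore entire, and hence a polynomial. If its degree is $k-1$, then \eqref{eqn:Legendre} gives $\lambda=k(1-k)$, and the parity of $\omega$ gives $k\equiv\ep\pmod2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
Assume (1). The series $\FF_m$ and $\FF_{-m}$ have the same traces. So by Lemma \ref{lem:Fk}, each trace of $F$ is the sum of the traces of $2f_k$ and of the classical form $F-F^{(k)}$. This gives (2).

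Assume (2), and let $\phi$ be weakly holomorphic of weight $2\kappa>0$. If $\kappa\not\equiv\ep\pmod2$, its traces vanish, as one sees from $Q\mapsto-Q$. Otherwise write $\phi=\xi\cM$ with $\cM$ harmonic, which is possible by \cite[Theorem 3.7]{BF}. By Theorem \ref{thm:harm}, $\phi$ has the same traces as $A_\kappa^{-1}\overline{R^{\kappa-1}\cM}$, a weak Maass form whose eigenvalue is a zero of $\Psi$. Make these replacements, take even parts, and group the forms in (2) by eigenvalue. If $\Psi(\lambda)\ne0$, the component with eigenvalue $\lambda$ is $F$ minus a classical form. It is not classical, which contradicts Theorem \ref{thm:rigid}.
\end{proof}

\end{document}
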